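\documentclass[twoside,leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{Primes in Arithmetic Progressions to Large Square Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove estimates of Bombieri--Vinogradov type, for bilinear forms and for a minorant of the primes, to factorable square moduli of size $x^{20/39-\varepsilon}$. It follows that infinitely many primes can be written as $p=am^2+1$ with $a\le p^{19/39+\varepsilon}$. Here $19/39=1/2-1/78$, and the best earlier exponent was $1/2-1/700$.
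\end{abstract}

\maketitle

\section{Introduction and History}

For square moduli, the analogue of the Bombieri--Vinogradov theorem is the estimate
\begin{equation}\label{BV}
\sum_{q^2\le x^{\theta}} q\max_{(\ell,q)=1}\left|\psi(x;q^2,\ell)-\frac{x}{\varphi(q^2)}\right|\ll\frac{x}{(\log x)^A}.
\end{equation}
Baier and Zhao \cite{BZ} proved \eqref{BV} for $\theta<4/9$. They deduced that, in the same range,
\begin{equation}\label{goal}
p=am^2+1,\qquad a\le p^{1-\theta}
\end{equation}
holds for infinitely many primes $p$. Matom\"aki \cite{Ma} obtained \eqref{goal} for all $\theta<1/2$ by Harman's sieve. Baker extended \eqref{BV} to $\theta<43/90$ in \cite{B1} and to $\theta<1/2$ in \cite{B3}.

The generalized Riemann hypothesis also gives only $\theta<1/2$. Merikoski \cite{Me} was the first to pass this point, proving \eqref{goal} with $\theta=1/2+1/2000$. By refining the sieve in that work, Li \cite{Li} reached $\theta=1/2+1/700$. We shall prove \eqref{goal} unconditionally for
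\[ \theta<\frac12+\frac1{78}=\frac{20}{39}. \]

Like Merikoski, we use squares of highly factorable numbers, and our first two applications of Cauchy's inequality are of the kind he adapted from \cite{FI,Z,Po}. We add four ingredients.

First, we complete the resulting exponential sum in two variables. This leads to a bilinear form in Kloosterman sums, which we bound by Heath-Brown's $q$-analogue of van der Corput's method \cite{HB}. For related uses of that method see \cite{BM,MQW}. Second, the Type II range in \cite{Me} has a gap around $x^{1/2}$, and we close it by a sixth moment of singular values. Third, our bound for the bilinear form yields a Type I estimate of level $x^{8/13}$. Finally, we use a version of Harman's sieve \cite{H} in which, following the viewpoint of Ford and Maynard \cite{FM}, the weights are chosen directly. Its only numerical input consists of one-dimensional integrals.

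\section{Statements of Results}

Fix an integer $\ell\ne0$, a number $0<\varepsilon<10^{-3}$, and an integer $k$ that is sufficiently large in terms of $\varepsilon$. For large $x$ put
\[ w=x^{1/39},\qquad E=x^{\varepsilon},\qquad Q=w^{10}/E,\qquad P=(w^3/E)^{1/k}. \]
Let $P_1=w^5$, $P_2=P_3=w$ and $P_4=\dots=P_{k+3}=P$. Let $\cP_i$ be the set of primes in $(2^iP_i,2^{i+1}P_i]$, and define
\[ \cQ=\{p_1p_2\cdots p_{k+3}: p_i\in\cP_i\}. \]
Thus $q^2\asymp x^{20/39-2\varepsilon}$ for $q\in\cQ$, and $|\cQ|\asymp Q(\log x)^{-k-3}$.

We fix a smooth function $f\ge0$ supported in $[1,2]$. We write $m\sim M$ for $M<m\le 2M$. The letter $\eta$ denotes a positive number depending on $\varepsilon$ and $k$, not always the same. Implied constants may depend on $\ell,\varepsilon,k$ and $f$.

Our first two theorems are the Type II and Type I estimates.

\begin{theorem}\label{II}
Suppose that $MN\asymp x$, $\min(M,N)\gg x^{6/13}$ and $|\alpha_m|,|\beta_n|\le1$. Then
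\[ \sum_{q\in\cQ}q\,\Biggl|\sum_{m\sim M}\sum_{n\sim N}\alpha_m\beta_n\Bigl(1_{mn\equiv \ell\ (q^2)}-\frac1{q^2}\Bigr)\Biggr|\ll x^{1-\eta}. \]
\end{theorem}

\begin{theorem}\label{I}
Suppose that $|\alpha_m|\le1$. Then
\[ \sum_{q\in\cQ}q\,\Biggl|\sum_{m\le x^{8/13}}\alpha_m\sum_n f\Bigl(\frac{mn}x\Bigr)\Bigl(1_{mn\equiv \ell\ (q^2)}-\frac1{q^2}\Bigr)\Biggr|\ll x^{1-\eta}. \]
\end{theorem}

From these we obtain a theorem of Bombieri--Vinogradov type for a minorant of the primes.

\begin{theorem}\label{minorant}
There is a bounded function $\rho$ on the integers in $[x,2x]$, equal to $1$ at primes and at most $0$ elsewhere, such that
\begin{equation}\label{mean}
\sum_n\rho(n)f(n/x)\ge\left(0.011\int f+o(1)\right)\frac{x}{\log x}
\end{equation}
and
\begin{equation}\label{equi}
\sum_{q\in\cQ}q\,\Biggl|\sum_n\rho(n)f\Bigl(\frac nx\Bigr)\Bigl(1_{n\equiv \ell\ (q^2)}-\frac1{q^2}\Bigr)\Biggr|\ll x^{1-\eta}.
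\end{equation}
\end{theorem}

This gives a lower bound of the expected order for almost all of our moduli.

\begin{theorem}\label{almostall}
For all but $O(|\cQ|x^{-\eta})$ of the $q\in\cQ$, the number of primes $p\sim x$ with $p\equiv\ell\pmod{q^2}$ is at least $x/(100q^2\log x)$.
\end{theorem}

As an application we have the following.

\begin{theorem}\label{primes}
For every $\varepsilon>0$ there are infinitely many primes $p=am^2+1$ with $a\le p^{19/39+\varepsilon}$. The same is true for $p=am^2+\ell$, with any fixed $\ell\neq0$.
\end{theorem}

\section{Preliminary Lemmas}

We write $X\lesssim Y$ if $X\ll_\delta x^\delta Y$ for every $\delta>0$. We write $X\lll Y$ if $X\ll P^CY$ for an absolute constant $C$. We take $k$ so large that every such factor $P^C$ below is at most $E^{1/2}$. For a matrix, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

A \emph{family} is the set of products $\prod_{i\in I}p_i$ with $p_i\in\cP_i$, for some index set $I$. Its \emph{scale} is $\prod_{i\in I}P_i$. If $r$ runs over a family of scale $R$, then $r\asymp R$, $r$ has $O(1)$ divisors, and the family has $\gtrsim R$ members. We denote the mean over the family by $\E_r$. Put
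\[ \kappa_r(n)=r^2\,1_{n\equiv\ell\ (r^2)}, \]
so that $\kappa_{rs}=\kappa_r\kappa_s$ for coprime $r$ and $s$.

We fix a smooth $\Phi\ge0$, supported in $[1/2,3]$ and equal to $1$ on $[1,2]$. If $G$ has period $g$, Poisson's formula reads
\[ \sum_n\Phi(n/N)G(n)=\frac Ng\sum_h\widehat\Phi(hN/g)\sum_{b\bmod g}G(b)e(hb/g). \]
The terms with $|h|\gg Pg/N$ contribute less than any power of $x$, and we discard them without comment. A term containing an inverse that does not exist is understood to be omitted.

\begin{lemma}\label{gcd}
Let $r$ run over a family of scale $R$, and let $n$ be an integer with $0<|n|\le x^{O(1)}$. Then
\[ \E_r(n,r)\lesssim1,\qquad \E_r(n,r)^2\lesssim R,\qquad \E_r1_{(n,r)>1}\lesssim P^{-1}. \]
\end{lemma}

\begin{proof}
The prime factors of $r$ vary independently, and only $O(1)$ primes in each $\cP_i$ divide $n$.
\end{proof}

Let $\Kl(m,n;c)=\sum_{b\bmod c}e((mb+n\bar b)/c)$. This sum is real, and a unit factor may be moved from either argument to the other.

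\begin{lemma}\label{kl}
We have $|\Kl(m,n;c)|\le\tau(c)(m,n,c)^{1/2}c^{1/2}$. If $(c,d)=1$, then
\[ \Kl(m,n;cd)=\Kl(m\bar d,n\bar d;c)\Kl(m\bar c,n\bar c;d). \]
If $p$ is a prime with $p\nmid 2m$, then
\begin{equation}\label{explicit}
\Kl(m,n;p^2)=p\sum_{\substack{y\bmod p^2,\ p\nmid y\\ y^2\equiv mn\ (p^2)}}e(2y/p^2).
\end{equation}
\end{lemma}

\begin{proof}
See Chapters 1, 11 and 12 of \cite{IK}.
\end{proof}

Moduli that are smaller than both variables are handled by the large sieve.

\begin{lemma}\label{small}
Let $w^{18}\ll N\le M$ and $|\alpha_m|,|\beta_n|\le1$. If $r$ runs over a family of scale $R$ with $R^2\ll N/P^2$, then
\[ \E_r\Bigl|\sum_{m\sim M}\sum_{n\sim N}\alpha_m\beta_n(\kappa_r(mn)-1)\Bigr|\lesssim\frac{MN}P. \]
\end{lemma}

\begin{proof}
Expand $\kappa_r$ in characters modulo $r^2$. The principal character cancels the term $-1$, with an error $O(MN/P)$.

For any other character, let $i$ be the largest index such that its component at the prime $p\in\cP_i$ is non-principal. Write $r=r'pr''$, where $r'$ contains the primes of smaller index. Fix $r'$ and $r''$, and absorb the condition $(mn,r'')=1$ into the coefficients. A non-principal character modulo $p^2$ is primitive modulo $p$ or $p^2$. Orthogonality modulo $r'^2$, followed by the classical large sieve in each residue class, therefore gives
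\[ \sum_{p\in\cP_i}\ \sum_{\chi'\bmod r'^2}\ \sum_{\substack{\chi\bmod p^2\\ \chi\ne\chi_0}}\Bigl|\sum_{n\sim N}\beta_n\chi'\chi(n)\Bigr|^2\ll(N+r'^2P_i^4)N, \]
and likewise for $\alpha_m$. By Cauchy's inequality these characters contribute
\[ \lesssim MN(P_i^{-1}+r'^2P_i^3/N). \]
Finally, $r'^2P_i^3\ll w^{15}$ if $i\le3$, and $r'^2P_i^3\ll R^2P$ if $i\ge4$.
\end{proof}

\section{Bilinear forms with Kloosterman sums to square moduli}

\begin{lemma}\label{complete}
Let $p$ be an odd prime and $F(n)=p^{-1}\Kl(A,n;p^2)$. For all integers $b,d,d'$,
\[ \sum_{n\bmod p^2}F(n)F(n+d)F(n+d')F(n+d+d')e(bn/p^2)\ll p\,(dd',p)(A,p)^3. \]
\end{lemma}

\begin{proof}
If $p\mid A$, use $|F|\le p$ and Parseval's identity $\sum|F|^2=\varphi(p^2)$. If $p\nmid A$ and $p\mid dd'$, use $|F|\le2$.

Now let $p\nmid Add'$, and call the four shifts $d_1,\dots,d_4$. Insert \eqref{explicit}, with $y_i^2\equiv A(n+d_i)$. Replacing $n$ by $n+pt$ replaces $y_i$ by $y_i+ptA\overline{2y_i}$. Summing over $t$, we see that the sum is $O(p)$ times the number of $n\bmod p$ for which $b+A\sum\bar y_i\equiv0\pmod p$ for some choice of the roots. Each such $n$ is a zero of
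\[ \prod_{\pm}\Bigl(b+A\sum_{i=1}^4\pm\bigl(A(X+d_i)\bigr)^{-1/2}\Bigr)\in\mathbb F_p(X), \]
a rational function of bounded degree. Since $p\nmid 2dd'$, some $d_i$ is incongruent to the other three. Every factor then has a pole above $X=-d_i$. So the function is not identically zero, and it has $O(1)$ zeros.
\end{proof}

\begin{lemma}\label{bilinear}
Let $r=r_0r_1r_2$ divide a member of $\cQ$. Let $(g_1g_2,r)=1$ and $1\le Y_1,Y_2\le x$. Let $\cN$ be the number of integer pairs $(b_1,b_2)$ with
\[ |b_1|\le r_2^2/Y_1,\qquad |b_2|\le r_2^2/Y_2,\qquad b_1g_1\equiv b_2g_2\pmod{r_2^2}. \]
Then the matrix $\bF=\bigl(r^{-1}\Kl(A,y_1\bar g_1+y_2\bar g_2;r^2)\bigr)_{|y_1|\le Y_1,\,|y_2|\le Y_2}$ satisfies
\begin{align*}
\|\bF\|\lesssim{}&(A,r)\bigl(r_0Y_1^{1/2}+r_1^{1/2}Y_1^{1/4}Y_2^{1/2}\bigr)\\
&+(A,r_0r_1)(A,r_2)^{3/4}(Y_1Y_2)^{1/2}(\cN/r_2)^{1/4}.
\end{align*}
\end{lemma}

\begin{proof}
Put $n=y_1\bar g_1+y_2\bar g_2$. By Lemma~\ref{kl} the entries are $F_0(n)F_1(n)F_2(n)$, where $F_i(n)=r_i^{-1}\Kl(A_i,n;r_i^2)$ and $A_i$ is a unit multiple of $A$. In particular $F_i\ll(A,r_i)$.

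Sort the columns according to $y_2\bmod r_0^2$. On each class $F_0$ depends only on the row. For two columns in the same class put
\[ G(y_2,y_2')=\sum_{y_1}(F_1F_2)(y_1\bar g_1+y_2\bar g_2)\,(F_1F_2)(y_1\bar g_1+y_2'\bar g_2). \]
The norm of this Gram matrix is at most its largest diagonal entry plus the Hilbert--Schmidt norm of its off-diagonal part. Summing over the classes with Cauchy's inequality, we get
\begin{equation}\label{gram}
\|\bF\|^2\ll(A,r)^2r_0^2Y_1+(A,r_0)^2r_0\Theta^{1/2},\qquad
\Theta=\sum_{\substack{y_2\equiv y_2'\ (r_0^2)\\ y_2\ne y_2'}}G(y_2,y_2')^2.
\end{equation}

Next sort $y_1$ modulo $r_1^2$. This makes the factors $F_1$ constant, and Cauchy's inequality gives
\[ \Theta\ll(A,r_1)^4r_1^2\sum_{0<|i|\le2Y_2/r_0^2}\ \sum_{|j|\le2Y_1/r_1^2}\Bigl|\sum_{y_1,y_2}W_{ij}(y_1\bar g_1+y_2\bar g_2)\Bigr|. \]
Here $y_1$ and $y_2$ run over intervals, and
\[ W_{ij}(n)=F_2(n)F_2(n+d)F_2(n+d')F_2(n+d+d'),\qquad d=ir_0^2\bar g_2,\quad d'=jr_1^2\bar g_1. \]
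For $j=0$ the inner sum is $O((A,r_2)^4Y_1Y_2)$. For $j\ne0$ we expand $W_{ij}$ in additive characters. By Lemma~\ref{complete} and the Chinese remainder theorem, the inner sum is
\[ \ll\frac{(ij,r_2)(A,r_2)^3}{r_2}\sum_{\substack{|b_1|,|b_2|\le r_2^2/2\\ b_1g_1\equiv b_2g_2\ (r_2^2)}}\min\Bigl(Y_1,\frac{r_2^2}{|b_1|}\Bigr)\min\Bigl(Y_2,\frac{r_2^2}{|b_2|}\Bigr). \]
Taking differences shows that any box with sides $r_2^2/Y_1$ and $r_2^2/Y_2$ contains at most $\cN$ solutions of the congruence. So the last sum is $\lesssim Y_1Y_2\cN$. It follows that
\[ r_0^2\Theta\lesssim(A,r_1)^4\bigl((A,r_2)^4r_1^2Y_1Y_2^2+(A,r_2)^3Y_1^2Y_2^2\,\cN/r_2\bigr). \]
Inserting this in \eqref{gram} proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{II}}

We may assume that $w^{18}\ll N\le M$. We shall write $q=rs$, where $r$ and $s$ run over complementary families of scales $R$ and $S$, with $R^2\ll N/P^2$. We have $\kappa_q-1=\kappa_r(\kappa_s-1)+(\kappa_r-1)$. By Lemma~\ref{small} it is therefore enough to show that
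\begin{equation}\label{B}
\cB:=\E_r\E_s\frac{c_{r,s}}{MN}\sum_{m\sim M}\sum_{n\sim N}\alpha_m\beta_n\kappa_r(mn)(\kappa_s(mn)-1)\ll x^{-\eta}
\end{equation}
whenever $|c_{r,s}|\le1$.

\subsection{The case $M\ge P^2Q^2$}
Let $S$ be a power of $P$ with
\[ P^2Q^2/N\le S\le P^3Q^2/N. \]
Then $1<S\le w^2/E$, so $s$ can be formed from primes of index at least $4$. Also $R^2S\le N/P^2$.

By Cauchy's inequality in $r$ and $m$,
\begin{align*}
|\cB|^2\ll\E_r\E_{s_1,s_2}\frac{c_{r,s_1}\bar c_{r,s_2}}{MN^2}&\sum_{n_1,n_2\sim N}\beta_{n_1}\bar\beta_{n_2}\\
&\times\sum_m\Phi\Bigl(\frac mM\Bigr)\prod_{i=1}^2\kappa_r(mn_i)(\kappa_{s_i}(mn_i)-1).
\end{align*}
Only pairs with $n_1\equiv n_2\pmod{r^2}$ occur. Lemma~\ref{gcd} gives $\E_{s_2}\kappa_{s_2}(mn)\lesssim S$, so the terms with $n_1=n_2$ contribute $\lesssim R^2S/N\le P^{-2}$.

For $n_1\ne n_2$ we apply Poisson's formula in $m$. Put $s_0=(s_1,s_2)$. The mean of the product over a period vanishes if $s_0=(n_1,s_1)=1$. It is always $O(r^2(1+s_0^21_{n_1\equiv n_2\,(s_0^2)}))$. By Lemma~\ref{gcd}, the zero frequency contributes $\lesssim P^{-1}$.

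Since $M\ge P^2Q^2$, the other frequencies matter only for the term $\kappa_{rs_1}(mn_1)\kappa_{rs_2}(mn_2)$. Fix the set of indices at which $s_1$ and $s_2$ have the same prime; there are $O(1)$ choices. We move these primes into $r$, and keep the letters $r$ and $R$ for the enlarged variable and its scale. What remains of $s_1,s_2$ is a pair of coprime members $t,t_2$ of a family of scale $T\le S$, with $RT=Q$. The frequencies satisfy $0<|h|\le H=PR^2T^4/M$. Put $L=N/R^2$. As $n_1\ne n_2$, the sum is empty unless $L\gg1$. Thus
\begin{equation}\label{sizes}
1\ll L\le P^3T,\qquad T\le w^2/E,\qquad H\asymp PLw/E^4,\qquad H\le T^2/P.
\end{equation}
Write $t_2=uv$, where the scale $V$ of $v$ is the largest power of $P$ not exceeding $\min(T,w)$. By \eqref{sizes},
\begin{equation}\label{room}
H\ll TV/P.
\end{equation}

We have to bound
\[ \E_{r,u}\frac{r^2}{N^2}\sum_{\substack{n_1,n_2\sim N\\ n_1\equiv n_2\ (r^2)}}\Biggl|\E_{t,v}\sum_{0<|h|\le H}\gamma\, e\Biggl(\ell h\frac{\overline{n_1(uv)^2}}{(rt)^2}+\ell h\frac{\overline{n_2(rt)^2}}{(uv)^2}\Biggr)\Biggr|, \]
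where $\gamma\ll1$ does not depend on $n_1,n_2$. By Cauchy's inequality, its square is
\begin{equation}\label{second}
\ll\E_{r,u}\E_{t,v,t',v'}\sum_{0<|h|,|h'|\le H}|U|,
\end{equation}
where
\[ U=\frac{r^2}{N^2}\sum_{n_1\equiv n_2\ (r^2)}\Phi\Bigl(\frac{n_1}N\Bigr)\Phi\Bigl(\frac{n_2}N\Bigr)e\Bigl(\frac{A\bar n_1}{r^2}+\frac{A_1\bar n_1}{g_1}+\frac{A_2\bar n_2}{g_2}\Bigr). \]
Here $A_1,A_2$ are integers whose values will not matter, and
\[ g_1=(tt')^2,\qquad g_2=(uvv')^2,\qquad A\equiv\ell\Delta\overline{g_1g_2}\ \ (r^2),\qquad \Delta=h(t'v')^2-h'(tv)^2. \]
By the divisor bound and \eqref{room}, the terms with $\Delta=0$ contribute $\lesssim H/(TV)\ll P^{-1}$. From now on $\Delta\ne0$. Note that $(A,r)=(\Delta,r)$.

Poisson's formula in both variables gives
\begin{align*}
U=\frac1{r^2g_1g_2}\sum_{y_1,y_2}&\widehat\Phi\Bigl(\frac{y_1N}{r^2g_1}\Bigr)\widehat\Phi\Bigl(\frac{y_2N}{r^2g_2}\Bigr)\Kl(A,y_1\bar g_1+y_2\bar g_2;r^2)\\
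&\times\Kl(A_1,y_1\bar r^2;g_1)\Kl(A_2,y_2\bar r^2;g_2).
\end{align*}
This does not require $(g_1,g_2)=1$. We may restrict to $|y_i|\le Y_i$, where
\[ Y_1=P^4T^4/L\ge1,\qquad Y_2=P^4T^2V^2/L\ge1. \]
By Lemma~\ref{kl}, $\sum_{0<|y|\le Y_i}\Kl(A_i,y\bar r^2;g_i)^2\ll g_iY_i$. When $y_i=0$ we use the trivial bound $g_i$. Separating the terms with $y_1y_2=0$, we obtain
\[ U\lll\frac{(\Delta,r)T^2+\|\bF\|}{RL}, \]
with $\bF$ as in Lemma~\ref{bilinear}. By \eqref{sizes} we have $H^2/(RL)\lll TL/(E^7w^8)$ and $T^3L\lll w^8$. Hence the terms with $\Delta\ne0$ contribute $\lll E^{-7}$ to \eqref{second}, provided that
\begin{equation}\label{target}
TL\,\E_r\|\bF\|\lll w^8(g_1,g_2)^{1/4}.
\end{equation}
Indeed, $(g_1,g_2)^{1/4}\le(t,uvv')(t',uvv')$, which has mean $\lesssim1$ by Lemma~\ref{gcd}.

To prove \eqref{target}, apply Lemma~\ref{bilinear} with $r_0$ and $r_1$ the prime factors of $r$ in $\cP_2$ and $\cP_3$. The scale $R_2=w^8/(ET)$ of $r_2$ satisfies $w^6\le R_2\le w^8/T$. H\"older's inequality and Lemma~\ref{gcd} give
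\begin{equation}\label{three}
TL\,\E_r\|\bF\|\lll wT^{7/2}+w^{1/2}T^{13/4}V+T^4V\bigl(\E_{r_2}\cN/R_2\bigr)^{1/4}.
\end{equation}

A pair counted by $\cN$ satisfies $b_1g_1-b_2g_2=jr_2^2$ with $j\ll L$ and $b_1\ll B:=R_2^2/Y_1$, and $B\ge1$. There are $O(1+B(g_1,g_2)/g_2)$ pairs with $j=0$. Given $b_1$ and $j\ne0$, the congruence $jr_2^2\equiv b_1g_1\pmod{g_2}$ confines $r_2$, which is prime to $g_2$, to $O(1)$ classes modulo $g_2/(j,g_2)$. This leaves $O(1+R_2(j,g_2)/g_2)$ values of $r_2$, and each of them determines $b_2$. Summing over $b_1$ and $j$, we find that
\[ \frac{\E_{r_2}\cN}{R_2}\lesssim\frac{(g_1,g_2)}{R_2}\Bigl(1+\frac{BL}{R_2}+\frac{BL}{g_2}\Bigr)\lll(g_1,g_2)\Bigl(\frac1{w^6}+\frac1{T^2}+\frac{w^8}{T^5V^2}\Bigr). \]
So the right-hand side of \eqref{three} is
\[ \lll(g_1,g_2)^{1/4}\bigl(wT^{7/2}+w^{1/2}T^{13/4}V+w^{-3/2}T^4V+T^{7/2}V+w^2T^{11/4}V^{1/2}\bigr). \]
Since $T\le w^2$ and $V\le w$, each of the five terms is at most $w^8$. This proves \eqref{target}, and \eqref{B} follows in this case.

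\subsection{The case $M<P^2Q^2$}
Now $N\gg w^{19}$. We let $s$ run over $\cP_2$, so that $R=w^9/E$. With $J=M/R^2$ and $L=N/R^2$ we have
\[ 1\le L\le J\le P^2w^2,\qquad JL\asymp w^3E^4. \]
Put $\psi_s(n)=1_{n\equiv\ell\,(s^2)}-\varphi(s^2)/s^4$. Then $\psi_s(mn)$ has mean zero over $m,n\bmod s^2$, and $s^2\psi_s=\kappa_s-1+1/s$.

Given $r$ and classes $m_0,n_0\bmod r^2$, let $\bK_s$ be the matrix with rows $m\equiv m_0$, columns $n\equiv n_0$, and entries
\[ c_{r,s}(s/w)^2\,\Phi(m/M)^{1/2}\Phi(n/N)^{1/2}\psi_s(mn). \]
Its absolute row and column sums are $O(P^2)$, so $\|\bK_s\|\lll1$. Put $\bK=\sum_s\bK_s$, and let $\E^*$ denote the mean over $r$ and over $m_0n_0\equiv\ell\pmod{r^2}$. Then
\begin{equation}\label{BK}
\cB\lesssim w(JL)^{-1/2}\,\E^*\|\bK\|+w^{-1}\ll w^{-1/2}E^{-2}\,\E^*\|\bK\|+w^{-1}.
\end{equation}

Let $\bT$ be the sum of $\bK_{s_1}\bK_{s_2}^*\bK_{s_3}$ over distinct $s_1,s_2,s_3$. By inclusion and exclusion,
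\[ \bK\bK^*\bK-\bT=\sum_s\bigl(\bK_s\bK_s^*\bK+\bK_s\bK^*\bK_s+\bK\bK_s^*\bK_s-2\bK_s\bK_s^*\bK_s\bigr). \]
Hence $\|\bK\|^3\lll\|\bT\|_2+w\|\bK\|+w$, and so $\|\bK\|\lll\|\bT\|_2^{1/3}+w^{1/2}$. We shall prove that
\begin{equation}\label{sixth}
\E^*\|\bT\|_2^2\lll w^3E^8.
\end{equation}
By \eqref{BK} this gives $\cB\lll E^{-2/3}$, as required.

The quantity $\|\bT\|_2^2$ is a sum of $O(w^6)$ traces $\tr(\bK_{s_1}\bK_{s_2}^*\bK_{s_3}\bK_{s_4}^*\bK_{s_5}\bK_{s_6}^*)$, in which $s_1,s_2,s_3$ are distinct and so are $s_4,s_5,s_6$. Up to a bounded factor independent of $m_0,n_0$, each trace equals
\[ \sum_{m_i\equiv m_0,\ n_i\equiv n_0\ (r^2)}\Psi\prod_{i=1}^3\Phi(m_i/M)\Phi(n_i/N), \]
where
\[ \Psi=\psi_{s_1}(m_1n_1)\psi_{s_2}(n_1m_2)\psi_{s_3}(m_2n_2)\psi_{s_4}(n_2m_3)\psi_{s_5}(m_3n_3)\psi_{s_6}(n_3m_1). \]
Regard the six variables as the vertices of a hexagon whose edges carry the primes $s_i$. In the variable at a vertex $v$, the function $\Psi$ has period $g_v$, the least common multiple of the two adjacent $s_i^2$. Poisson's formula in all six variables turns the sum into
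\begin{equation}\label{dual}
\Bigl(\frac{MN}{r^4}\Bigr)^3\sum_{\mathbf h}\gamma(\mathbf h)\widehat\Psi(\bar r^2\mathbf h)\,e\Bigl(\frac{Am_0+A'n_0}{r^2}\Bigr).
\end{equation}
Here $\gamma\ll1$, and $\widehat\Psi$ is the normalized Fourier coefficient. The numbers $A$ and $A'$ are the sums of $h_v\bar g_v$ over the $m$-vertices and the $n$-vertices respectively. At these vertices we have $|h_v|\le Pg_v/J$ and $|h_v|\le Pg_v/L$ respectively.

Suppose that $g_v\asymp w^2$ at exactly $j$ vertices. These give $j$ disjoint pairs of adjacent edges with equal primes. The coefficient $\widehat\Psi$ is a product of one factor for each such pair and one factor for each remaining edge. The factor of a pair is trivially $O(w^{-4})$. The factor of a remaining edge, with prime $s$ and ends $v,v'$, vanishes if $s^2\mid(h_v,h_{v'})$. Otherwise it is $s^{-4}$ times a Kloosterman sum, and is $O(w^{-3}(h_v,s)^{1/2})$ by Lemma~\ref{kl}.

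At a vertex with $g_v\asymp w^4$ the range of $h_v$ has length $\gg w$. So these greatest common divisors are bounded on average, the term $h_v=0$ included. Hence the coefficients in \eqref{dual} have a majorant that is independent of $r$ and has sum
\[ \lll w^{24-2j}\,w^{-4j}\,w^{-3(6-2j)}=w^6. \]

The mean of the exponential in \eqref{dual} over $m_0n_0\equiv\ell$ is $\Kl(A,\ell A';r^2)/\varphi(r^2)$. Suppose that $A$ and $A'$ are not both divisible by $r^2$. Then one of the two rational numbers $\sum h_v/g_v$ has a non-zero numerator $\Delta$, which is independent of $r$, and the mean is $O((\Delta,r)/R)$. By Lemma~\ref{gcd}, all such terms contribute $\lll w^{12}/R=w^3E$ to \eqref{sixth}.

The terms with $A\equiv A'\equiv0$ add up to the mean of the trace over \emph{all} pairs $m_0,n_0$. In this mean, $m_1$ and $n_1$ run over all integers, and the differences $m_i-m_1$, $n_i-n_1$ run over multiples of $r^2$. Fix the differences. Then $\Psi$ has period $O(w^{12})$ in $m_1$ and $n_1$, whereas $M,N\gg w^{19}$. So $\Psi$ may be replaced by its mean over $m_1,n_1$, which vanishes if some $s_i$ occurs only once.

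This leaves $O(w^3)$ sextuples. For each of them the trace is $\lll$ the sum of the absolute values of the entries of $\bK_{s_1}\bK_{s_2}^*\bK_{s_3}$. The argument just given, applied to $|\psi_{s_1}\psi_{s_2}\psi_{s_3}|$, shows that this sum has mean $O((JL)^2w^{-6})=O(E^8)$. This proves \eqref{sixth} and completes the proof of Theorem~\ref{II}.

\section{Proof of Theorem~\ref{I}}

We may restrict to $m\sim M$ with $M\le w^{24}$. The terms with $(m,q)>1$ contribute $O(x/P)$. For the others, Poisson's formula replaces $\sum_nf(mn/x)(\kappa_q(mn)-1)$ by
\[ \sum_{0<|h|\le H}e\Bigl(\frac{\ell h\bar m}{q^2}\Bigr)\int f\Bigl(\frac{mt}x\Bigr)e\Bigl(-\frac{ht}{q^2}\Bigr)\,dt,\qquad H=\frac{PQ^2M}x. \]
Here $t\asymp x/M$, $H\le w^5/E$ and $H/M\le w^{-19}$.

Write $q=rs$ with $s\in\cP_1$, so that $r\asymp w^5/E$. We fix $t$ and apply Cauchy's inequality. It then suffices to prove, for $|\gamma_{r,s,h}|\le1$, that
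\[ \E_r\frac1M\sum_m\Phi\Bigl(\frac mM\Bigr)\Bigl|\E_s\sum_{0<|h|\le H}\gamma_{r,s,h}\,e\Bigl(\frac{\ell h\bar m}{(rs)^2}\Bigr)\Bigr|^2\ll x^{-\eta}. \]
Expand the square with variables $s,h,s',h'$. By Poisson's formula and Lemma~\ref{kl}, the terms with $s=s'$ contribute
\[ \lesssim w^{-5}\bigl(H+H^2(Q/M+H^{1/2}/Q)\bigr)\ll E^{-1}. \]

For $s\ne s'$ put $c=rss'$. The normalized sum over $m$ is
\[ c^{-2}\sum_y\widehat\Phi(yM/c^2)\Kl\bigl(\ell(hs'^2-h's^2),y;c^2\bigr). \]
The factor of the Kloosterman sum modulo $s^2$ does not depend on $h'$. Since $s\nmid\ell h$, \eqref{explicit} shows that it is at most $2s$ in absolute value and vanishes for $y=0$. The corresponding statements hold modulo $s'^2$. The factor modulo $r^2$ is
\[ \Kl\bigl(\ell y\overline{(ss')^2},\,h\bar s^2-h'\bar s'^2;r^2\bigr). \]
We apply Lemma~\ref{bilinear} to the sum over $h,h'$, with $r_0=r_1=1$, $g_1=s^2$, $g_2=s'^2$ and $Y_1=Y_2=w^5$. After summing over $y\ne0$ we get the bound
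\[ \lesssim\frac{cH}M\bigl(w^{15/4}+w^5(\cN/r)^{1/4}\bigr)\ll(\cN/w)^{1/4}. \]

It remains to show that $\cN$ has mean $\lesssim1$ over $s\ne s'$. Put $B=r^2/w^5\ll w^5/E^2$. A non-zero pair counted by $\cN$ has $b_1b_2\ne0$ and $(b_1,r^2)=(b_2,r^2)=d$, say. For each $d$ there are $O(B^2/d^2)$ such pairs, and each confines $s\bar s'$ to $O(d)$ classes modulo $r^2$.

Distinct fractions $s/s'$ in one class lie in $[1/2,2]$ and differ by $\gg r^2/w^{10}\gg E^{-2}$. So each class contains $O(E^2)$ pairs $s\ne s'$. The mean of $\cN$ is therefore $\lesssim1+B^2E^2/w^{10}\ll1$, and Theorem~\ref{I} follows.

\section{Proof of Theorem~\ref{minorant}}

\subsection{Definition of $\rho$}
Put $z=x^{1/13}$, and let $P^-(n)$ be the least prime factor of $n$. We use the following terms.
\begin{itemize}
\item An integer is \emph{rough} if it has no prime factor below $z$, and \emph{small} if it is less than $z^6$.
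\item A prime is \emph{tiny} if it lies in $[z,z^2)$, and \emph{medium} if it lies in $[z^2,z^6)$. The number of tiny prime factors of $d$ is $\nu(d)$.
\item An integer is \emph{balanced} if it is a product of two integers neither of which is small.
\item A squarefree rough $d$ is \emph{critical} if $\nu(d)\ge2$, $d$ is not small, and all its proper divisors are small.
\end{itemize}
Two medium and two tiny primes never have a small product. Hence a critical $d$ has at most two medium factors, and if it has two then $\nu(d)=2$. For critical $d$ put
\[ \vartheta(d)=\begin{cases}2/5&\text{if $d$ has two medium factors},\\ 1&\text{if $d$ has at most one medium factor and $\mu(d)=1$},\\ 0&\text{otherwise}.\end{cases} \]
Let $\cD$ consist of $1$ and of the products $p_1\cdots p_j$ with $z^6>p_1>\dots>p_j\ge z$ such that $p_2,\dots,p_j$ are tiny and $p_1\cdots p_i$ is small for each even $i\le j$.

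For squarefree rough $d$, let $\lambda_d$ be the sum of those of the following numbers that apply:
\begin{enumerate}
\item $\mu(d)$, if $d\in\cD$;
\item $2/5$, if $d$ is a small product of two medium primes;
\item $-2/5$, if $d$ is such a product times a tiny prime;
\item $1$, if $d$ is a medium prime times a tiny prime and is not small;
\item $-(\nu(d)-1-\vartheta(d))$, if $d$ is critical.
\end{enumerate}
Put $\lambda_d=0$ for all other $d$. For $n\in[x,2x]$ define $\rho(n)=\sum_{d\mid n}\lambda_d$ if $n$ is squarefree, rough and not balanced, and $\rho(n)=0$ otherwise. Clearly $\rho$ is bounded and equals $1$ at primes.

\subsection{Proof of \eqref{equi}}
Let $\rho^*(n)=\sum_{d\mid n}\lambda_d$ for all rough $n$, and $\rho^*(n)=0$ otherwise. Then
\[ \rho^*(n)=\sum_{n=dbm}\lambda_d\mu(b), \]
where $b$ is composed of primes below $z$. Theorem~\ref{I} covers the terms with $db\le z^8$.

Every $d$ with $\lambda_d\ne0$ can be written as $d_1d_2$ with $d_1<z^6$ and $d_2<z^2$: take $d_2=1$ if $d$ is small, and $d_2=P^-(d)$ otherwise. If $db>z^8$, then $d_1b>z^6$. Multiplying $d_1$ by the prime factors of $b$ in increasing order, we get a unique factorization $b=b_1pb_2$ with
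\[ d_1b_1<z^6\le d_1b_1p<z^7. \]
We take $d_1b_1p$ and $d_2b_2m$ as the two variables of a bilinear form.

The value of $\lambda_d$ depends only on which subproducts of the at most $13$ prime factors of $d$ lie below $z^2$ and below $z^6$. So, after a division into $O(1)$ cases, the two variables are linked only by the weight $f$ and by $O(1)$ inequalities between products. Mellin inversion and Perron's formula remove these at the cost of a power of $\log x$ (see \cite[Chapter 3]{H}). The resulting coefficients are $\lesssim1$, and Theorem~\ref{II} applies. Thus \eqref{equi} holds for $\rho^*$.

For balanced squarefree rough $n$, we divide in the same way according to the sizes of the subproducts of the prime factors of $n$. In each case a specified subproduct and its complement are both at least $z^6$, and Theorem~\ref{II} applies again.

Finally, the rough $n$ that are not squarefree contribute $O(x/z+Q^2x^{1/3})$. To see this, write $n=p^2m$. Count $m$ for given $p$ if $p\le x^{1/3}$, and count $p$ for given $m$ otherwise. This proves \eqref{equi}.

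\subsection{The values of $\rho$ at composite numbers}
Let $n\in[x,2x]$ be composite, squarefree, rough and not balanced. Of two complementary divisors of $n$ exactly one is small. We call the other \emph{large}; it exceeds $z^7$. Two tiny primes have ratio less than $z$, so we have the following rule.
\begin{equation}\label{swap}
\text{Exchanging one tiny prime for another keeps a small divisor of $n$ small.}
\end{equation}
Put $\nu=\nu(n)$. Let $\pi_1$ be the number of medium primes dividing $n$, and let $\pi_2$ be the number of small products of two of them.

\smallskip
\emph{Suppose that $\nu=0$.} Then $\rho(n)=1-\pi_1+\frac25\pi_2$. No product of three prime factors is small, so $n$ has at most five prime factors. The possibilities are as follows.
\[ \begin{array}{l|ccc}
\text{prime factors of }n&\pi_1&\pi_2&\rho(n)\\ \hline
\text{two}&1&0&0\\
\text{three, all small}&3&0&-2\\
\text{three, one large}&2&1&-3/5\\
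\text{four}&4&3&-9/5\\
\text{five}&5&10&0
\end{array} \]

\emph{Suppose that $\nu\ge1$.} By a \emph{splitting} of $n$ we mean a factorization $n=uyv$ in which $y$ is a tiny prime, $u$ and $v$ are small, $u$ is composite and $P^-(v)<y$. Let $B_1(n)$ and $B_2(n)$ count the splittings with $\nu(u)\ge1$ and $\nu(u)=0$ respectively. We claim that
\begin{equation}\label{claim}
0\le-\rho(n)\le2B_1(n)+\tfrac75B_2(n).
\end{equation}

Put $p_*=P^-(n)$. Call a medium prime $p\mid n$ \emph{heavy} if $pp_*$ is large, and let $h$ be the number of heavy primes. By \eqref{swap}, item (4) in the definition of $\lambda_d$ contributes $\nu h$. Pairing $d$ with $dp_*$ shows that item (1) contributes $-h-C$. Here $C$ is the number of $d\in\cD$ such that $d\mid n/p_*$, $d$ has an odd number $\ge3$ of prime factors, and $dp_*$ is large. Therefore
\begin{equation}\label{identity}
-\rho(n)=C+(\nu-1)\bigl(\tfrac25\pi_2-h\bigr)+\sum_{\substack{d\mid n\\ d\text{ critical}}}(\nu(d)-1-\vartheta(d)).
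\end{equation}
For $\nu=1$ every term vanishes.

Let $\nu\ge2$, and suppose there is a heavy prime $p$. Every proper multiple of $p$ dividing $n$ is large, so every proper divisor of $d_0=n/p$ is small. It follows that $h=1$ and that $d_0$ is the only critical divisor. Moreover, $C=1$ if $\vartheta(d_0)=1$ and $\pi_2=1$ if $\vartheta(d_0)=2/5$, and they vanish otherwise. Thus $C+\frac25(\nu-1)\pi_2=\vartheta(d_0)$, and \eqref{identity} gives $\rho(n)=0$.

Now let $\nu\ge2$ and $h=0$. All terms of \eqref{identity} are non-negative, and we bound them in turn.

Take $d$ counted by $C$. If $d$ is small, then $dp_*$ is critical with $\vartheta=1$. If $d$ is large, then $y=P^-(d)$, $u=d/y$, $v=n/d$ is a splitting counted by $B_1$.

The number $(\nu-1)\pi_2$ counts pairs $(u,y)$, where $u$ is a small product of two medium primes and $y\ne p_*$ is tiny. If $uy$ is small, then $uyp_*$ is critical with $\vartheta=2/5$. Otherwise we obtain a splitting counted by $B_2$. All these maps are injective, so
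\[ C+\tfrac25(\nu-1)\pi_2\le B_1(n)+\tfrac25B_2(n)+\sum_{d\text{ critical}}\vartheta(d). \]

Lastly, $\sum(\nu(d)-1)$ counts the critical $d$ together with a tiny prime $y\mid d$ other than $P^-(d)$. Put $v=d/y$ and $u=n/d$. Then $uy$ is large, so $u$ is composite because $h=0$. Hence this sum is at most $B_1(n)+B_2(n)$. This proves \eqref{claim}.

In particular, $\rho(n)\le0$ for all composite $n$.

\subsection{Proof of \eqref{mean}}
We measure sums weighted by $f(n/x)$ in units of $(x/\log x)\int f$, and we replace each factor of $n$ by its logarithm to the base $z$. By the prime number theorem, such a sum is asymptotic to $13$ times an integral over factors whose logarithms add up to $13$. A prime factor $\xi$ has density $1/\xi$. A factor $\xi$ with no prime divisor below $z^p$ has density $\omega(\xi/p)/p$, where $\omega$ is Buchstab's function (see \cite[Chapter 1]{H}). Since $\omega(t)=1/t$ on $[1,2]$ and $\omega(t)<0.568$ for $t\ge2$, we have
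\[ \omega(t)\le2/3\quad(t\ge3/2),\qquad \omega(t)\le4/7\quad(t\ge7/4). \]
The reciprocal of a product of positive affine functions is convex. Its mean over a simplex is thus at most the mean of its values at the vertices. We call this the \emph{vertex bound}.

\smallskip
\emph{Three primes, all small.} Using $13/(\xi_1\xi_2\xi_3)=\sum_{i<j}1/(\xi_i\xi_j)$, we find the loss
\[ \iint_{\substack{2<\xi_1,\xi_2<6\\ 7<\xi_1+\xi_2<11}}\frac{d\xi_1\,d\xi_2}{\xi_1\xi_2}=\int_7^8\frac2t\log\frac{t-2}2\,dt+\int_8^{11}\frac2t\log\frac6{t-6}\,dt<0.649. \]

\emph{Three primes, one large.} These numbers have measure
\[ \int_4^6\frac{13}{t(13-t)}\log\frac{t-2}2\,dt<0.248. \]

\emph{Four primes.} The three small pairs either all avoid one prime or all contain one prime. Call this prime $\xi_4$, and put $t=\xi_1+\xi_2+\xi_3$. All $\xi_i$ are at least $2$.

In the first case $t\ge7$. For $t\le8$ the cross-section has area $(t-6)^2/2$, and $\prod\xi_i\ge4(t-4)(13-t)$ on it. The part $t\ge8$ is the tetrahedron whose vertices are $(3,3,3)$ and the permutations of $(4,2,2)$. It has volume $2/3$, and $\prod\xi_i\ge80$ on it.

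In the second case the region is the tetrahedron whose vertices are $(\frac72,\frac72,\frac72)$ and the permutations of $(4,4,3)$. It has volume $1/12$, and $\prod\xi_i\ge96$ on it. So the measure is at most
\[ \frac{13}6\left(\int_7^8\frac{(t-6)^2\,dt}{8(t-4)(13-t)}+\frac1{120}+\frac1{1152}\right)<0.053. \]

For the splittings, let $y,p,q$ be the logarithms of $y$, $P^-(u)$, $P^-(v)$, and let $6-a$, $6-b$ be those of $u$, $v$. Then
\[ 1\le q\le y\le2,\qquad a,b\ge0,\qquad a+b=y-1. \]

\emph{The sum of $B_1$.} Here $1\le p\le2$. Put $\xi=\max(y,p)$. By \eqref{swap}, $a\ge\xi-p$ and $b\ge\xi-q$. So $a$ lies in an interval of length $(y+p+q-2\xi-1)_+$. The cofactors $6-a-p$ and $6-b-q$ are both at least $3$, and their sum is at least $7$. Hence the two values of $\omega$ have product at most $8/21$, and the integrand is at most $13\cdot\frac8{21}(yp^2q^2)^{-1}$.

Apart from the constant factor, the part $p\le y$ gives
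\[ I=\int_1^2\frac{dy}y\int_1^y\!\!\int_1^y\frac{(p+q-y-1)_+}{p^2q^2}\,dp\,dq. \]
Interchanging $p$ and $y$ shows that the part $p>y$ gives at most $I/2$. The inner double integral is the integral of $(pq)^{-2}$ over a tetrahedron of volume $(y-1)^3/6$, whose vertices lie over $(1,y)$, $(y,1)$, $(y,y)$, $(y,y)$. By the vertex bound,
\[ I\le\frac1{12}\int_1^2(y-1)^3(y^{-3}+y^{-5})\,dy=\frac1{12}\Bigl(\frac{17}8-3\log2+\frac1{64}\Bigr)<0.0051. \]
So $B_1$ has total measure at most $13\cdot\frac8{21}\cdot\frac32I<0.038$.

\smallskip
\emph{The sum of $B_2$.} Now $u$ is a product of two medium primes, so $2\le p\le3-a/2$. Put $c=y-q\ge0$ and $d=b-c$. Then $d\ge0$ by \eqref{swap}, and
\[ y=1+a+c+d,\qquad q=1+a+d. \]
In the coordinates $(a,c,d,p)$ the integrand is at most $26/(3G)$, where $G=yq^2p(6-a-p)$.

The divisor $vP^-(u)/P^-(v)$ has logarithm $5-a-c-2d+p$, which cannot lie in $(6,7)$. This leaves two simplices. The first, where $p\le1+a+c+2d$, has volume $1/48$. The second, where $p\ge2+a+c+2d$, has volume $1/72$. Their vertices and the values of $G$ are
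\[ \begin{array}{ccccc}
(1,0,0,2)&(0,1,0,2)&(0,0,1,2)&(0,0,1,3)&(0,0,\frac12,2)\\
48&16&64&72&27\\[4pt]
(0,0,0,2)&(0,0,0,3)&(\frac23,0,0,\frac83)&(0,1,0,3)&(0,0,\frac12,3)\\
8&9&8000/243&18&243/8
\end{array} \]
The reciprocals of these values add up to less than $0.150$ and $0.355$ respectively. By the vertex bound, $B_2$ has total measure at most
\[ \frac{26}3\Bigl(\frac{0.150}{5\cdot48}+\frac{0.355}{5\cdot72}\Bigr)<0.014. \]

The primes have measure $1$. By the table of values of $\rho$ and by \eqref{claim}, the composite numbers remove at most
\[ 0.649+\tfrac35(0.248)+\tfrac95(0.053)+2(0.038)+\tfrac75(0.014)=0.9888. \]
This proves \eqref{mean}, and with it Theorem~\ref{minorant}.

\section{Proofs of Theorems~\ref{almostall} and \ref{primes}}

Choose $0\le f\le1$ with $\int f>0.99$. By \eqref{equi} and Markov's inequality, all but $O(|\cQ|x^{-\eta})$ of the $q\in\cQ$ satisfy
\[ q^2\sum_{\substack{p\sim x\\ p\equiv\ell\ (q^2)}}1\ \ge\ \sum_n\rho(n)f(n/x)\kappa_q(n)=\sum_n\rho(n)f(n/x)+O(x^{1-\eta}). \]
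Theorem~\ref{almostall} now follows from \eqref{mean}.

Each prime counted here has the form $p=aq^2+\ell$ with $a\ll x/Q^2=x^{19/39+2\varepsilon}$. As $\varepsilon$ may be taken arbitrarily small, Theorem~\ref{primes} follows.

\section{Limits of the Method}

We have not proved \eqref{BV} for any $\theta>1/2$. Our moduli are factorable, our residue class is fixed, and for the primes themselves we obtain only a lower bound. If Theorem~\ref{II} held for $\min(M,N)\gg x^{1/3}$, Vaughan's identity would give an asymptotic formula for almost all $q\in\cQ$.

The obstacle is the sparseness of the squares. The diagonal terms force $S>Q^2/N$, and the moduli $g_1,g_2$ in Section 5 grow rapidly with $S$. At $\theta=20/39$ the estimates of Section 5 have no room left in either case. The statement that \eqref{goal} holds for every $\theta<1$, which Baier and Zhao \cite{BZ} derive from a hypothesis of Elliott--Halberstam type, remains open.

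\end{document}
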